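\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cC}{\mathcal C}
\newcommand{\con}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}

\begin{document}

\title[Twisted sums of $c_0$ and $C(K)$]{Twisted sums of $c_0$ and $C(K)$ that are not complemented in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if $K$ is a nonmetrizable Eberlein compactum, or $K=\beta\omega$, then there is a short exact sequence $0\to c_0\to X\to C(K)\to 0$ in which $X$ is not isomorphic to a complemented subspace of any Banach lattice. Under the continuum hypothesis this holds for every nonmetrizable compact space $K$.
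\end{abstract}

\maketitle

\section{Introduction}

Notation and background are collected in Section \ref{prel}. Being a $\cC$-space, that is, being isomorphic to some $C(K)$, is not a three space property. Cabello S\'anchez observed that renormings due to Benyamini \cite{ben} lead to an exact sequence
\[0\longrightarrow c_0\longrightarrow X\longrightarrow c_0(\ell_\infty/c_0)\longrightarrow 0\]
in which $X$ is not complemented in any $\cC$-space; see \cite{CG,sibs}. It is natural to ask which quotients allow such behaviour.

\begin{problem}\label{problem}
For which compact spaces $K$ is there a twisted sum of $c_0$ and $C(K)$ that is not a $\cC$-space?
\end{problem}

By Sobczyk's theorem, such a space $K$ is nonmetrizable. Plebanek and Salguero-Alarc\'on \cite[Theorem 4.2]{PS1} proved that, under $\mathfrak p=\con$, every Eberlein compactum of weight $\con$ is an example. Further classes were treated under the same axiom in \cite{CS}. Later, a twisted sum of $c_0$ and $c_0(\con)$ which is not a $\cC$-space was built in ZFC \cite{PS2}, and it was shown in \cite{HMST} that this space is not isomorphic to a Banach lattice. It has density $\con$ and, by design, it is complemented in a $\cC$-space.

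We remove both the axiom and the restriction on the weight from the theorem of \cite{PS1}, and we strengthen its conclusion. In ZFC, \emph{every} nonmetrizable Eberlein compactum $K$ admits a twisted sum of $c_0$ and $C(K)$ that is \emph{not isomorphic to a complemented subspace of any Banach lattice} (Theorem \ref{main}). This applies to $c_0(\omega_1)$, and so gives a negative answer to the question on Martin's axiom that closes \cite{PS1}. The same theorem covers $K=\beta\omega$, a case recorded as open in \cite[Section 5]{PS1} with a reference to Kalton \cite{Ka}.

Under the continuum hypothesis (CH) we solve Problem \ref{problem} completely: every nonmetrizable $K$ admits such a twisted sum (Theorem \ref{ch}). This strengthens the theorem of Avil\'es, Marciszewski and Plebanek \cite{AMP} that CH implies $\Ext(C(K),c_0)\neq0$ for these spaces, and by \cite{MP} it cannot be proved in ZFC. Finally, we show in ZFC that if $C(K)$ is isomorphic to its own $c_0$-sum, then the obvious necessary condition $\Ext(C(K),c_0)\neq0$ in Problem \ref{problem} is sufficient (Corollary \ref{dich}). We do not know whether it is sufficient for all $K$.

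As in the example of Benyamini and Cabello S\'anchez, our spaces are assembled from a sequence of pieces with deteriorating constants. Lattices are excluded by combining Grothendieck's theorem with a Khintchine average, in the spirit of Gordon and Lewis \cite{GL}. Two ideas come from \cite{AMP}: passing to closed subspaces of weight $\omega_1$, and playing many disjoint parts of $K$ against a bounded sequence of measures.

\section{Preliminaries}\label{prel}

\subsection{Twisted sums}
Banach spaces are real and compact spaces are Hausdorff. A \emph{twisted sum} of $c_0$ and $Y$ is the middle space of an exact sequence $0\to c_0\to X\to Y\to 0$. We write $\Ext(Y,c_0)=0$ if all such sequences split. We say that $X$ is \emph{complemented in} $E$ if there are operators $j:X\to E$ and $P:E\to X$ with $Pj=\mathrm{id}_X$. We always normalize $j$ so that $\|j\|\le1$.

Let $\omega^*=\beta\omega\sm\omega$. For $A\sub\omega$, let $A^*=\{u\in\omega^*:A\in u\}$. The quotient map $Q:\ell_\infty\to C(\omega^*)$ is given by $Qg(u)=\lim_{n\to u}g(n)$. If every operator $Y\to C(\omega^*)$ equals $Q\Lambda$ for some operator $\Lambda:Y\to\ell_\infty$, then $\Ext(Y,c_0)=0$; see \cite[Theorem 3.1]{AMP}.

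\subsection{Compact spaces and measures}
We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures and denote its unit ball by $M_1(K)$. Given a bounded sequence of measures $(\theta_n)_n$ and $u\in\omega^*$, we write $\theta_u$ for its weak$^*$ limit along $u$. Measures on $\omega$ are countably additive and are regarded as measures on $\beta\omega$. The \emph{Maharam type} of a nonatomic measure $\mu$ is the density of $L_1(\mu)$.

\begin{theorem}\label{top}
\begin{enumerate}[(a)]
\item {\rm (Parovi\v cenko \cite{Pa})} Every nonempty compact space of weight at most $\omega_1$ is a continuous image of $\omega^*$.
\item {\rm (Juh\'asz \cite{Ju})} Under CH, every nonmetrizable compact space has a closed subspace of weight $\omega_1$.
\end{enumerate}
\end{theorem}

We also use the elementary fact that for every infinite $H\sub K$ there are infinitely many pairwise disjoint open subsets of $K$ which meet $H$.

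\subsection{Banach lattices}
If $E$ is a Banach lattice, $\vf\in E^*$ and $e\in E$, then
\begin{equation}\label{riesz}
|\vf|(|e|)=\sup\{\vf(e'):|e'|\le|e|\}=\sup\{\nu(e):|\nu|\le|\vf|\}.
\end{equation}
By Kakutani's theorem, the ideal of $E^*$ generated by $\vf$, normed so that $[-|\vf|,|\vf|]$ is its unit ball, is isometric to a space $C(\Omega)$. We need the following consequence of Grothendieck's theorem; see \cite[Section 2]{Pi}.

\begin{theorem}\label{gt}
There is a constant $K_G$ such that every bounded bilinear form $B$ on $C(K)\times C(\Omega)$ admits a probability measure $\theta$ on $K$ with
\[|B(y,g)|\le K_G\|B\|\,\|y\|_{L_2(\theta)}\|g\|\qquad\text{for all }y,g.\]
\end{theorem}

Let $S_k=\{-1,1\}^k$, and let $\Av_s$ denote the average over $s\in S_k$.

\begin{lemma}\label{khin}
If $e_1,\dots,e_k\in E$ and $\psi_1,\dots,\psi_k\in E^*$, then
\[\sum_i\psi_i(e_i)\le 3\Av_r\Av_s\Big|\sum_i s_i\psi_i\Big|\Big(\Big|\sum_i r_ie_i\Big|\Big).\]
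\end{lemma}

\begin{proof}
By \cite[Proposition 1.d.2]{LT}, the left-hand side is at most the value of $(\sum|\psi_i|^2)^{1/2}$ at $(\sum|e_i|^2)^{1/2}$. Khintchine's inequality $(\sum t_i^2)^{1/2}\le\sqrt3\Av_s|\sum s_it_i|$ passes to every Banach lattice by \cite[Theorem 1.d.1]{LT}. Apply it in $E$ and in $E^*$.
\end{proof}

\section{The construction --- A twisted sum from an array}\label{sec:array}

Let $I=\{(k,i):1\le i\le k<\omega\}$. An \emph{array} on a Banach space $Y$ is a family of operators $T_{k,i}:Y\to C(\omega^*)$, $(k,i)\in I$, of norm at most one. Fix an array and \emph{weights} $\eta_k>0$ such that $k\eta_k\le1$ and $k\eta_k\to0$. Put
\[N=\{(k,s,n):k\ge1,\ s\in S_k,\ n\in\omega\}.\]
Let $X$ be the closed subspace of $\ell_\infty(N)\oplus_\infty Y$ formed by the pairs $(f,y)$ such that $\lim_k\sup_{s,n}|f(k,s,n)|=0$ and
\begin{equation}\label{def}
\lim_{n\to u}f(k,s,n)=\eta_k\sum_{i\le k}s_i\,T_{k,i}y(u)\qquad(k\ge1,\ s\in S_k,\ u\in\omega^*).
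\end{equation}
Define $q:X\to Y$ by $q(f,y)=y$. Its kernel is $c_0(N)\times\{0\}$.

Given $y\in Y$, choose $g_{k,i}\in\ell_\infty$ with $Qg_{k,i}=T_{k,i}y$ and $\|g_{k,i}\|=\|T_{k,i}y\|$, and put
\[f(k,s,n)=\eta_k\sum_{i\le k}s_i\,g_{k,i}(n).\]
Then $(f,y)\in X$ and $\|f\|\le\|y\|$. We call $(f,y)$ a \emph{standard lifting} of $y$. Thus $q$ is onto and $X$ is a twisted sum of $c_0$ and $Y$.

Every $x^*\in X^*$ has a unique representation
\begin{equation}\label{dual}
x^*(f,y)=\langle a,f\rangle+b(y),\qquad a\in\ell_1(N),\quad b\in Y^*.
\end{equation}
Indeed, $a$ is the restriction of $x^*$ to $c_0(N)$, and the remainder factors through $q$. Both $a$ and $b$ depend linearly on $x^*$, and $\|a\|\le\|x^*\|$. Setting $f$ equal to zero on large finite sets in a standard lifting, we see that $\|b\|\le\|x^*\|$ as well.

Until the end of Section \ref{sec:ch} we take $Y=C(K)$ and $\eta_k=k^{-3}$.

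\begin{lemma}\label{control}
Let $E$ be a Banach lattice, $j:X\to E$ an operator with $\|j\|\le1$, and $\vf\in E^*$. There are probability measures $\tau$ on $N$ and $\theta$ on $K$ such that
\[|\vf|(|jx|)\le K_G\|\vf\|\big(\|f\|_{L_2(\tau)}+\|y\|_{L_2(\theta)}\big)\qquad\text{for all }x=(f,y)\in X.\]
\end{lemma}

\begin{proof}
Let $J=C(\Omega)$ be the ideal generated by $\vf$. For $\nu\in J$, let $(a_\nu,b_\nu)$ represent $j^*\nu$ as in \eqref{dual}. The bilinear form $(y,\nu)\mapsto b_\nu(y)$ on $C(K)\times J$ has norm at most $\|\vf\|$. Theorem \ref{gt} gives $\theta$ such that
\[|b_\nu(y)|\le K_G\|\vf\|\,\|y\|_{L_2(\theta)}\qquad\text{whenever }|\nu|\le|\vf|.\]
Apply the same theorem to $(f,\nu)\mapsto\langle a_\nu,f\rangle$ on $C(N\cup\{\infty\})\times J$, and move the mass at $\infty$ to any point of $N$. We get $\tau$ such that
\[|\langle a_\nu,f\rangle|\le K_G\|\vf\|\,\|f\|_{L_2(\tau)}\qquad\text{whenever }|\nu|\le|\vf|\]
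and $f$ is finitely supported. Since $a_\nu\in\ell_1(N)$, this extends to all $f\in\ell_\infty(N)$. Now use \eqref{riesz}.
\end{proof}

We shall look for arrays that escape this kind of control.

\begin{definition}
An array on $C(K)$ is \emph{evasive} if the following holds for every $k\ge1$ and all sequences of probability measures $(\theta_n)_n$ on $K$ and $(\sigma_n)_n$ on $\omega$. There are $u\in\omega^*$ and $y_1,\dots,y_k$ in the unit ball of $C(K)$ such that, for every $i\le k$,
\begin{enumerate}[(E1)]
\item $T_{k,i}y_i(u)\ge1/2$;
\item $\displaystyle\int_K|y_i|\,d\theta_u+\sum_{(l,m)\in I\sm\{(k,i)\}}l^{-3}\int_{\omega^*}|T_{l,m}y_i|\,d\sigma_u\le k^{-6}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{crit}
If the array is evasive, then $X$ is not complemented in any Banach lattice.
\end{theorem}

\begin{proof}
Suppose that $j:X\to E$ and $P:E\to X$ witness the contrary, and let $\lambda=\|P\|$. Fix $k$. For $s\in S_k$ and $n\in\omega$, define $\vf_{s,n}\in E^*$ by
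\begin{equation}\label{phi}
\vf_{s,n}(e)=f(k,s,n),\qquad\text{where }Pe=(f,y).
\end{equation}
Then $\|\vf_{s,n}\|\le\lambda$. Apply Lemma \ref{control} to each $\vf_{s,n}$ and average the resulting measures over $s$. By the concavity of the square root, we obtain probability measures $\tau_n$ on $N$ and $\theta_n$ on $K$ with
\begin{equation}\label{avg}
\Av_s|\vf_{s,n}|(|jx|)\le K_G\lambda\big(\|f\|_{L_2(\tau_n)}+\|y\|_{L_2(\theta_n)}\big)\qquad(x=(f,y)\in X).
\end{equation}
Let $\sigma_n$ be the image of $\tau_n$ under the projection of $N$ onto its last coordinate. Choose $u$ and $y_1,\dots,y_k$ satisfying (E1) and (E2).

We claim that there are $x_i=(f_i,y_i)\in X$ such that
\begin{equation}\label{small}
\lim_{n\to u}\|f_i\|_{L_2(\tau_n)}\le3\eta_k,\qquad\lim_{n\to u}\|y_i\|_{L_2(\theta_n)}\le\eta_k.
\end{equation}
The second inequality follows from (E2), since $y_i^2\le|y_i|$. For the first, take functions $g_{l,m}$ defining a standard lifting of $y_i$ and put $h=\sum_{(l,m)\in I}\eta_l|g_{l,m}|$. This series converges uniformly, because $\sum l\eta_l<2$. We have $Qh\le\eta_k+h'$, where
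\[h'=\sum_{(l,m)\neq(k,i)}\eta_l|T_{l,m}y_i|,\qquad 0\le h'\le2,\qquad\int_{\omega^*}h'\,d\sigma_u\le\eta_k^2.\]
Hence $\int_{\omega^*}(Qh)^2\,d\sigma_u\le(1+\sqrt2)^2\eta_k^2$. Replace the first $M$ terms of every $g_{l,m}$ by zero, and let $(f_i,y_i)$ be the resulting standard lifting. Extending $h$ continuously to $\beta\omega$, we get
\[\lim_{n\to u}\|f_i\|^2_{L_2(\tau_n)}\le\int_{\beta\omega\sm\{0,\dots,M-1\}}h^2\,d\sigma_u.\]
As $M\to\infty$, the right-hand side tends to the integral over $\omega^*$. So \eqref{small} holds for large $M$.

Define $\psi_i\in E^*$ by $\psi_i(e)=\eta_k\,T_{k,i}(qPe)(u)$. By \eqref{def}, the weak$^*$ limit of $\vf_{s,n}$ along $u$ is $\sum_is_i\psi_i$. Therefore \eqref{riesz} gives
\[\Big|\sum_is_i\psi_i\Big|(|e|)\le\lim_{n\to u}|\vf_{s,n}|(|e|)\qquad(e\in E).\]
We now use, in this order, (E1), Lemma \ref{khin}, \eqref{avg} and \eqref{small}:
\begin{align*}
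\frac{k\eta_k}2\le\sum_i\psi_i(jx_i)
&\le3\lim_{n\to u}\Av_r\Av_s|\vf_{s,n}|\Big(\Big|j\sum_ir_ix_i\Big|\Big)\\
&\le3K_G\lambda\lim_{n\to u}\Av_r\Big(\Big\|\sum_ir_if_i\Big\|_{L_2(\tau_n)}+\Big\|\sum_ir_iy_i\Big\|_{L_2(\theta_n)}\Big)\\
&\le12K_G\lambda\sqrt k\,\eta_k.
\end{align*}
The last step uses the Hilbert space inequality $\Av_r\|\sum r_iz_i\|\le(\sum\|z_i\|^2)^{1/2}$. Thus $\sqrt k\le24K_G\lambda$ for every $k$, which is impossible.
\end{proof}

\section{The construction --- Evasive arrays in ZFC}

\begin{proposition}\label{cell}
Suppose that $K$ contains pairwise disjoint open sets $U_\alpha$ and points $p_\alpha\in U_\alpha$, $\alpha<\omega_1$, such that the closure $F$ of $\{p_\alpha:\alpha<\omega_1\}$ has weight $\omega_1$. Then $C(K)$ carries an evasive array.
\end{proposition}

\begin{proof}
Relabel the sets and points as $U_{k,i,\alpha}$ and $p_{k,i,\alpha}$, where $(k,i)\in I$ and $\alpha<\omega_1$. Let $H$ be the closure in $F^I$ of the set of points $(p_{k,i,\alpha})_{(k,i)\in I}$, $\alpha<\omega_1$. By Theorem \ref{top}(a), there is a continuous surjection $t=(t_{k,i}):\omega^*\to H$. Put $T_{k,i}y=y\circ t_{k,i}$.

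Given $k$ and $(\theta_n)_n$, choose $\alpha$ such that $\theta_n(U_{k,i,\alpha})=0$ for all $n$ and all $i\le k$. Take $u$ with $t(u)=(p_{l,m,\alpha})_{(l,m)\in I}$. Let $y_i:K\to[0,1]$ be continuous, equal to $1$ at $p_{k,i,\alpha}$ and to $0$ off $U_{k,i,\alpha}$. Then $T_{k,i}y_i(u)=1$ and $\int y_i\,d\theta_u=0$.

If $(l,m)\neq(k,i)$, the range of $t_{l,m}$ lies in the closure of $\{p_{l,m,\beta}:\beta<\omega_1\}$, which misses $U_{k,i,\alpha}$. Hence $T_{l,m}y_i=0$, and (E2) holds.
\end{proof}

The next criterion will be used twice. By a \emph{system of regions} we mean pairwise disjoint open sets $U_{k,i,d}\sub K$ together with closed sets $F_{k,i,d}\sub U_{k,i,d}$, where $(k,i)\in I$ and $1\le d\le k^6$. We then write $F_{k,i}=\bigcup_dF_{k,i,d}$.

\begin{lemma}\label{regions}
Given a system of regions, suppose that an array satisfies $\|T_{k,i}y\|\le\|y|F_{k,i}\|$ for all $y$ and $(k,i)$. Suppose also that for every $k$ and every $\pi:\omega\to\{1,\dots,k^6\}$ there are $d$, $u\in\pi^{-1}(d)^*$ and $y_1,\dots,y_k$ in the unit ball of $C(K)$ such that (E1) holds and each $y_i$ vanishes off $U_{k,i,d}$. Then the array is evasive.
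\end{lemma}

\begin{proof}
Given $k$ and $(\theta_n)_n$, choose $\pi(n)$ so that $\theta_n(\bigcup_{i\le k}U_{k,i,\pi(n)})\le k^{-6}$. For the corresponding $u$ and $y_i$ we have $\int|y_i|\,d\theta_u\le k^{-6}$. The other terms of (E2) are zero, since $y_i$ vanishes on $F_{l,m}$ for $(l,m)\neq(k,i)$.
\end{proof}

Fix an almost disjoint family $\{A_\alpha:\alpha<\con\}$ of infinite subsets of $\omega$. The clopen sets $A_\alpha^*$ are pairwise disjoint, so $\sum_\alpha t_\alpha\chi_{A_\alpha^*}$ is an element of $C(\omega^*)$ of norm $\sup_\alpha|t_\alpha|$ whenever $(t_\alpha)_\alpha\in c_0(\con)$.

\begin{proposition}\label{type}
If $K$ carries a Radon probability measure of Maharam type at least $\con$, then $C(K)$ carries an evasive array.
\end{proposition}

\begin{proof}
Since $\con$ has uncountable cofinality, Maharam's theorem lets us assume that the measure $\mu$ is homogeneous of type at least $\con$. Its support is infinite, so there is a system of regions with $\mu(F_{k,i,d})>0$ for all $k,i,d$.

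By Maharam's theorem again, the normalized restriction of $\mu$ to $F_{k,i,d}$ admits $\con$ many orthonormal functions with values $\pm1$. Using them as densities, we get norm-one measures $v_{k,i,d,\alpha}$, $\alpha<\con$, on $F_{k,i,d}$. By Bessel's inequality, $(v_{k,i,d,\alpha}(y))_\alpha\in c_0(\con)$ for every $y\in C(K)$.

List all pairs $(k,\pi)$ from Lemma \ref{regions} as $(k_\alpha,\pi_\alpha)$, $\alpha<\con$. Shrinking $A_\alpha$, we may assume that $\pi_\alpha$ has a constant value $d_\alpha$ on $A_\alpha$. Put
\[T_{k,i}y=\sum_{\alpha:\,k_\alpha=k}v_{k,i,d_\alpha,\alpha}(y)\,\chi_{A_\alpha^*}.\]
Given $\alpha$, let $k=k_\alpha$ and take any $u\in A_\alpha^*$. Choose $y_i$ in the unit ball, vanishing off $U_{k,i,d_\alpha}$, with $v_{k,i,d_\alpha,\alpha}(y_i)\ge1/2$. Now Lemma \ref{regions} applies.
\end{proof}

\begin{proposition}\label{sing}
Suppose that $|M(K)|=\con$ and that there are mutually singular norm-one measures $v_\xi\in M(K)$, $\xi<\con$, with $(v_\xi(y))_\xi\in c_0(\con)$ for all $y\in C(K)$. Then $C(K)$ carries an evasive array.
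\end{proposition}

\begin{proof}
There are only $\con$ triples $(k,(\theta_n)_n,(\sigma_n)_n)$ to be considered. List them as $(k_\alpha,(\theta^\alpha_n)_n,(\sigma^\alpha_n)_n)$, $\alpha<\con$. Pick $u_\alpha\in A_\alpha^*$, and let $\theta^\alpha$ and $\sigma^\alpha$ be the limits of the two sequences along $u_\alpha$.

Each $\theta^\alpha$ is singular to all but countably many $v_\xi$. We can therefore choose recursively pairwise distinct indices $\xi(\alpha,i)$, for $\alpha<\con$ and $i\le k_\alpha$, such that $v_{\xi(\alpha,i)}\perp\theta^\alpha$. Put
\[T_{k,i}y=\sum_{\alpha:\,k_\alpha=k}v_{\xi(\alpha,i)}(y)\,\chi_{A_\alpha^*}.\]
Fix $\alpha$ and $i\le k=k_\alpha$. The finite measure
\[\rho=\theta^\alpha+\sum_{(\beta,m)\neq(\alpha,i)}k_\beta^{-3}\,\sigma^\alpha(A_\beta^*)\,|v_{\xi(\beta,m)}|\]
is a countable sum of measures singular to $v_{\xi(\alpha,i)}$. Hence some $y_i$ in the unit ball satisfies $v_{\xi(\alpha,i)}(y_i)\ge1/2$ and $\int|y_i|\,d\rho\le k^{-6}$. These inequalities give (E1) and (E2) at $u_\alpha$.
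\end{proof}

\begin{theorem}\label{main}
Let $K$ be a compact space which satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $K$ is a nonmetrizable Eberlein compactum;
\item $K$ carries a Radon probability measure of Maharam type at least $\con$;
\item $K$ satisfies the hypotheses of Proposition \ref{sing}.
\end{enumerate}
Then there is an exact sequence
\[0\longrightarrow c_0\longrightarrow X\longrightarrow C(K)\longrightarrow0\]
in which $X$ is not isomorphic to a complemented subspace of any Banach lattice.
\end{theorem}

\begin{proof}
By Theorem \ref{crit} we only need an evasive array. In cases (b) and (c) it is provided by Propositions \ref{type} and \ref{sing}.

In case (a), $K$ contains $\omega_1$ pairwise disjoint nonempty open sets, because Eberlein compacta with the countable chain condition are metrizable \cite{Ro}. By \cite{AL}, $K$ is homeomorphic to a weakly compact subset of some $c_0(\Gamma)$. Any $\omega_1$ points of $K$ are supported by at most $\omega_1$ coordinates, so their closure has weight at most $\omega_1$. Thus Proposition \ref{cell} applies.
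\end{proof}

The proof of (a) works for all Corson compacta, and all compacta of weight $\omega_1$, that fail the countable chain condition. Condition (b) holds whenever $K$ maps continuously onto $\{0,1\}^\con$ or $[0,1]^\con$, and so for $K=\beta\omega$. Condition (c) holds for the double arrow space and for the Alexandroff--Urysohn compactum of any almost disjoint family of size $\con$; in both cases one takes normalized differences of Dirac measures.

\begin{corollary}\label{cor}
Let $Y=\ell_\infty$, or $Y=c_0(\aleph)$ for any uncountable cardinal $\aleph$. Then some twisted sum of $c_0$ and $Y$ is not complemented in any Banach lattice.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\beta\omega$ and to the one-point compactification of a discrete set of size $\aleph$.
\end{proof}

\section{The construction --- Evasive arrays under CH}\label{sec:ch}

For a general compactum we build the array by induction on separable subspaces.

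\begin{lemma}\label{pairs}
Let $F\sub K$ be closed and nonmetrizable, let $Y_0\sub C(K)$ be separable, and let $D\sub K$ be countable. Then there are distinct $p,p'\in F\sm D$ such that $y(p)=y(p')$ for all $y\in Y_0$.
\end{lemma}

\begin{proof}
Call two points of $F$ equivalent if $Y_0$ does not separate them. If the lemma fails, every class has at most one point outside $D$. Then the union of the classes with more than one point is countable. Hence countably many continuous functions separate the points of $F$, and $F$ is metrizable.
\end{proof}

Fix closed sets $F_{k,i}\sub K$, $(k,i)\in I$, of weight $\omega_1$. A \emph{stage} is a triple $(Y_0,v,R)$ in which
\begin{enumerate}[(i)]
\item $Y_0$ is a separable linear subspace of $C(K)$;
\item $v=(v_{k,i,n})$ is a family of measures $v_{k,i,n}\in M_1(F_{k,i})$, for $(k,i)\in I$ and $n\in\omega$;
\item $R\sub\omega$ is infinite, and $v_{k,i,n}=0$ whenever $n\in R$.
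\end{enumerate}
A stage $(Y_1,v',R')$ \emph{extends} $(Y_0,v,R)$ if $Y_0\sub Y_1$ and
\[\lim_n\big(v'_{k,i,n}(y)-v_{k,i,n}(y)\big)=0\qquad(y\in Y_0,\ (k,i)\in I).\]
This relation is transitive.

\begin{lemma}\label{limit}
Every increasing sequence of stages $(Y_m,v^m,R_m)$, $m\in\omega$, has a common extension.
\end{lemma}

\begin{proof}
Let $\{z_r:r\in\omega\}$ contain a dense subset of each $Y_m$. Choose $0=n_0<n_1<\dots$ so that $[n_m,n_{m+1})$ meets $R_m$ and, for $m\ge1$,
\[|v^m_{k,i,n}(z_r)-v^{m'}_{k,i,n}(z_r)|<1/m\]
whenever $n\ge n_m$, $k,r,m'\le m$ and $z_r\in Y_{m'}$. Put $v_{k,i,n}=v^m_{k,i,n}$ for $n\in[n_m,n_{m+1})$, and let $R=\bigcup_m\big(R_m\cap[n_m,n_{m+1})\big)$. As the measures are uniformly bounded, $(\bigcup_mY_m,v,R)$ extends every given stage.
\end{proof}

At successor steps we extend a stage $(Y_0,v,R)$ by the following \emph{move}. We choose $k$, an infinite set $B\sub R$ with $R\sm B$ infinite, and points $p_i,p_i'\in F_{k,i}$, $i\le k$, such that $Y_0$ does not separate $p_i$ from $p_i'$. We redefine
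\[v_{k,i,n}=\tfrac12(\delta_{p_i}-\delta_{p_i'})\qquad(i\le k,\ n\in B)\]
and keep all the other measures. We replace $R$ by $R\sm B$, and $Y_0$ by any larger separable subspace. The new measures vanish on $Y_0$, so the result is an extension.

\begin{theorem}\label{ch}
{\rm [CH]} For a compact space $K$ the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is metrizable;
\item every twisted sum of $c_0$ and $C(K)$ is a $\cC$-space;
\item every twisted sum of $c_0$ and $C(K)$ is complemented in a Banach lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Sobczyk's theorem gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Let $K$ be nonmetrizable. By Theorem \ref{crit}, it is enough to find an evasive array.

We shall choose the sets $F_{k,i}$ and build an increasing chain of stages $(Y_\alpha,v^\alpha,R_\alpha)$, $\alpha<\omega_1$. We start from $(\{0\},0,\omega)$, make a move at each successor step, and use Lemma \ref{limit} at limit steps. By adding one more function at each move, we arrange that the restrictions of $\bigcup_\alpha Y_\alpha$ are dense in every $C(F_{k,i})$. The formula
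\[T_{k,i}y(w)=\lim_{n\to w}v^\alpha_{k,i,n}(y)\qquad(y\in Y_\alpha,\ w\in\omega^*)\]
does not depend on $\alpha$ and gives $\|T_{k,i}y\|\le\|y|F_{k,i}\|$. Hence it determines an array on $C(K)$ satisfying the same bound.

It remains to specify the sets and the moves. Let $H$ be the set of points of $K$ that have no metrizable neighbourhood.

\medskip
\noindent{\sc Case 1:} $H$ is infinite. Take pairwise disjoint open sets $U_{k,i,d}$ meeting $H$. Each of them contains a nonmetrizable closed set. By Theorem \ref{top}(b), we get a system of regions in which every $F_{k,i,d}$ has weight $\omega_1$. As before, let $F_{k,i}=\bigcup_dF_{k,i,d}$.

Using CH, list the pairs $(k,\pi)$ from Lemma \ref{regions} in type $\omega_1$. Suppose that step $\alpha$ deals with $(k,\pi)$. Choose $d$ and an infinite set $B\sub R_\alpha\cap\pi^{-1}(d)$ with $R_\alpha\sm B$ infinite. By Lemma \ref{pairs}, there are distinct $p_i,p_i'\in F_{k,i,d}$ not separated by $Y_\alpha$. Let $y_i:K\to[0,1]$ be continuous, equal to $1$ at $p_i$, and equal to $0$ at $p_i'$ and off $U_{k,i,d}$.

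Make the move, putting $y_1,\dots,y_k$ into $Y_{\alpha+1}$. Then $T_{k,i}y_i=1/2$ on $B^*$. By Lemma \ref{regions}, the final array is evasive.

\medskip
\noindent{\sc Case 2:} $H$ is finite. Take a closed set $F\sub K$ of weight $\omega_1$, and let $F_{k,i}=F$ for all $(k,i)$. Cover $F\sm H$ by $\omega_1$ open subsets of $K$ with metrizable closures, and let $W$ be their union. A Radon measure concentrated on $W$ is concentrated on countably many of these sets, so there are only $\con$ such measures.

All our functions $y_i$ will vanish off $W$, so in (E2) we may replace each $\theta_n$ by its restriction to $W$. Using CH, list in type $\omega_1$ all triples $(k,(\theta_n)_n,(\sigma_n)_n)$, where the $\theta_n$ are such restrictions and the $\sigma_n$ are probability measures on $\omega$.

Suppose that step $\alpha$ deals with the triple just displayed. Choose $B\sub R_\alpha$ with both $B$ and $R_\alpha\sm B$ infinite, and take $u\in B^*$. Define a finite positive measure $\rho$ on $K$ by
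\[\rho(y)=\theta_u(y)+\sum_{(l,m)\in I}l^{-3}\int_{\omega^*}\lim_{n\to w}|v^\alpha_{l,m,n}|(y)\,d\sigma_u(w)\qquad(y\in C(K)).\]
Applying Lemma \ref{pairs} repeatedly, find $2k$ distinct points $p_i,p_i'\in F\sm H$, none of them an atom of $\rho$, such that $Y_\alpha$ does not separate $p_i$ from $p_i'$. By regularity of $\rho$, there are continuous functions $y_i:K\to[0,1]$ such that $y_i(p_i)=1$, $\rho(y_i)\le k^{-6}$, and $y_i$ vanishes off $W$ and at the other $2k-1$ points.

Make the move, putting $y_1,\dots,y_k$ into $Y_{\alpha+1}$. Then $T_{k,i}y_i(u)=1/2$. For $(l,m)\neq(k,i)$, the number $v^{\alpha+1}_{l,m,n}(y_i)$ is zero if $n\in B$, and equals $v^\alpha_{l,m,n}(y_i)$ otherwise. Therefore
\[|T_{l,m}y_i(w)|\le\lim_{n\to w}|v^\alpha_{l,m,n}|(y_i)\qquad(w\in\omega^*).\]
So the left-hand side of (E2) is at most $\rho(y_i)\le k^{-6}$, and the array is evasive.
\end{proof}

\section{Twisted sums of $c_0$ and $c_0$-sums}

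If we only want to exclude complemented subspaces of $\cC$-spaces, and the quotient is a $c_0$-sum, then any nontrivial twisted sum will serve as a starting point. The proof uses the map $t\mapsto t|t|^\gamma$ for small $\gamma$. It is close to the identity on $[-1,1]$, yet has a small derivative near zero. Estimates like \eqref{mazur} below are familiar from the work of Kalton and Peck \cite{KP}.

\begin{theorem}\label{stable}
Let $Z$ be a Banach space with $\Ext(Z,c_0)\neq0$. Then some twisted sum of $c_0$ and $c_0(Z)$ is not complemented in any $\cC$-space.
\end{theorem}

\begin{proof}
For every $k\ge1$ there is an operator $T_k:Z\to C(\omega^*)$ with $\|T_k\|\le1$ such that
\begin{equation}\label{far}
\|T_k-Q\Lambda\|>1/2\qquad\text{whenever }\Lambda:Z\to\ell_\infty,\ \|\Lambda\|\le k.
\end{equation}
Otherwise, summing a geometric series, we could lift every operator $Z\to C(\omega^*)$, and $\Ext(Z,c_0)$ would vanish.

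Let $Y$ be the $c_0$-sum of copies of $Z$ indexed by $I$, and put $T_{k,i}y=T_k(y_{k,i})$. Let $X$ be the space of Section \ref{sec:array} for this array and the weights
\[\eta_k=\eps_k/k,\qquad\eps_k=(\log(k+2))^{-1/2}.\]
Suppose that $j:X\to C(L)$ and $P:C(L)\to X$ satisfy $Pj=\mathrm{id}_X$ and $\|j\|\le1$, and let $\lambda=\|P\|$. Fix $k$ and put $\gamma=\eps_k^{3/2}\le1$. Since $r(1-r^\gamma)\le\gamma r\log(1/r)\le\gamma$ for $0<r\le1$, we have
\begin{equation}\label{mazur}
|t|\big(w^\gamma-|t|^\gamma\big)\le\gamma w\qquad\text{whenever }|t|\le w\le1.
\end{equation}

For $p\in L$, represent the functional $x\mapsto jx(p)$ by $(a_p,b_p)$ as in \eqref{dual}. Let $b_{p,i}\in Z^*$ be the coordinate of $b_p$ at $(k,i)$, and put $w_i(p)=\|b_{p,i}\|$. Then $\sum_{i\le k}w_i(p)\le1$.

Define $\vf_{s,n}\in C(L)^*$ by \eqref{phi}, and extend these functionals to $\ell_\infty(L)$ with norm at most $\lambda$. For $z\in Z$ define $V_iz\in\ell_\infty(L)$ and $\Lambda z\in\ell_\infty$ by
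\[V_iz(p)=w_i(p)^\gamma\,b_{p,i}(z),\qquad\Lambda z(n)=\eps_k^{-1}\Av_s\vf_{s,n}\Big(\sum_is_iV_iz\Big).\]
The map $\Lambda$ is linear and $\|\Lambda\|\le\lambda/\eps_k$. We show that $Q\Lambda$ is close to $T_k$.

Let $\|z\|\le1$. Let $y_i\in Y$ have $z$ at the coordinate $(k,i)$ and zero elsewhere, and take a standard lifting $x_i=(f_i,y_i)$. Then $\|f_i\|\le\eta_k$ and $\|x_i\|\le1$. Put $e_i=jx_i$ and $g_i=e_i|e_i|^\gamma\in C(L)$. By \eqref{mazur} with $w=1$, we have $\|g_i-e_i\|\le\gamma$, and hence $\|qPg_i-y_i\|\le\lambda\gamma$. By \eqref{def} and the orthogonality of the signs,
\[\lim_{n\to u}\Av_s\vf_{s,n}\Big(\sum_is_ig_i\Big)=\eta_k\sum_iT_{k,i}(qPg_i)(u)\qquad(u\in\omega^*).\]
Since $k\eta_k=\eps_k$, it follows that
\begin{equation}\label{one}
\Big|\eps_k^{-1}\lim_{n\to u}\Av_s\vf_{s,n}\Big(\sum_is_ig_i\Big)-T_kz(u)\Big|\le\lambda\gamma.
\end{equation}

Next, fix $p\in L$ and write $t_i=b_{p,i}(z)$ and $w_i=w_i(p)$. We have $|t_i|\le w_i$ and $|e_i(p)-t_i|=|\langle a_p,f_i\rangle|\le\eta_k\le1/k$. The mean value theorem and \eqref{mazur} give
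\begin{align*}
|g_i(p)-V_iz(p)|&\le\big|g_i(p)-t_i|t_i|^\gamma\big|+|t_i|\big(w_i^\gamma-|t_i|^\gamma\big)\\
&\le2\eta_k(w_i+1/k)^\gamma+\gamma w_i.
\end{align*}
Summing over $i$ and using the concavity of $t\mapsto t^\gamma$, we obtain
\begin{equation}\label{two}
\sum_i|g_i(p)-V_iz(p)|\le2\eps_k(2/k)^\gamma+\gamma.
\end{equation}
Together, \eqref{one} and \eqref{two} yield
\[\|T_k-Q\Lambda\|\le\lambda\big(\gamma+2(2/k)^\gamma+\gamma/\eps_k\big).\]
As $k\to\infty$, we have $\gamma/\eps_k\to0$ and $\gamma\log k\to\infty$, so the right-hand side tends to zero. Also $\|\Lambda\|\le\lambda/\eps_k\le k$ for large $k$. This contradicts \eqref{far}.
\end{proof}

\begin{corollary}\label{dich}
Suppose that $C(K)$ is isomorphic to $c_0(C(K))$. Then either every twisted sum of $c_0$ and $C(K)$ is trivial, or some such twisted sum is not complemented in any $\cC$-space.
\end{corollary}

The hypothesis holds whenever $K=L\times M$, with $L$ compact and $M$ an infinite metrizable compactum, since $C(M)$ is isomorphic to $c_0(C(M))$. In particular it holds for all infinite Cantor cubes and Tychonoff cubes.

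Let us comment on the limits of these results. Assume Martin's axiom and $\omega_1<\con$. Then $\Ext(C(K),c_0)=0$ for $K=\{0,1\}^{\omega_1}$ and for Alexandroff--Urysohn compacta of weight $\omega_1$ \cite{MP}. So CH cannot be dropped from Theorem \ref{ch}, and $\con$ cannot be replaced by $\omega_1$ in Theorem \ref{main}(b). Under the same assumption, every twisted sum of $c_0$ and $c_0(\omega_1)$ is a quotient of a $\cC$-space \cite[Proposition 4.2]{sail}. Hence quotients of $\cC$-spaces cannot be excluded in Corollary \ref{cor}.

We have not been able to decide the following in ZFC. The answer is positive under CH, and for the compacta of Theorem \ref{main} and Corollary \ref{dich}.

\begin{problem}
Let $K$ be a compact space with $\Ext(C(K),c_0)\neq0$. Must some twisted sum of $c_0$ and $C(K)$ fail to be a $\cC$-space?
\end{problem}

\end{document}
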